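\documentclass[10pt,letterpaper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\Pp}{\mathbf P}
\newcommand{\Ee}{\mathbf E}
\newcommand{\Law}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\fn}{\mathfrak n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Av}{\operatorname{Av}}
\title{The Sharp Threshold for Conditional Fluctuations\\ of Mean-Field Systems with Stable Common Noise}
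\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider mean-field systems on a torus in which heavy-tailed jumps move the whole population. Their limit is driven by an isotropic stable common noise of index $0<\alpha<2$. We determine when the finite system and its limit can be coupled so that the empirical measure has root-$N$ conditional Gaussian fluctuations in path space. For marks with a regular tail density and a nonuniform initial law, this is possible if and only if the characteristic function of the marks satisfies $1-\varphi(\xi)=|\xi|^\alpha+o(|\xi|^{\alpha+\alpha^2/4})$. Otherwise no coupling makes the fluctuations tight. The criterion does not depend on the dimension or on the coefficients. The threshold $\alpha/2$ of rank coupling is thus replaced by $\alpha^2/4$, and Pareto marks have the critical index $2\sqrt3-2$. Below the threshold we find the optimal order of the error. In part of the Gaussian regime the mean error exceeds $N^{-1/2}$ under every coupling, so the theorem cannot follow from a moment bound.
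\end{abstract}

\section{Introduction}
Suppose that each of $N$ particles sends jumps $N^{-1/\alpha}U$ to the whole population, at a rate depending on its position. If $U$ is attracted to a stable law, the mean-field limit is driven by a stable common noise. This noise is absent from the finite system. A central limit theorem for the empirical measure therefore needs a coupling, and its conclusion depends on the coupling. Autran \cite{Autran} proved such a theorem in dimension one, for $\alpha<1$, by matching jumps according to their ranks. It requires a relative tail remainder $O(x^{-\rho})$ with $\rho>\alpha/2$, a condition that is sharp for rank coupling.

We ask for which marks \emph{some} coupling gives the Gaussian limit. Theorem~\ref{th:main} gives a necessary and sufficient condition, for marks with a regular tail density, in every dimension and for every $0<\alpha<2$. The characteristic exponent of the marks must agree with the stable exponent up to a relative error $o(|\xi|^{\alpha^2/4})$. Sufficiency comes from a new coupling of the common signals (Theorem~\ref{th:upper}). Necessity holds for all couplings (Theorem~\ref{th:lower}). Together they give the optimal scale when the criterion fails (Corollary~\ref{co:scale}).

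\begin{table}[ht]
\centering\small
\caption{The criterion for three classes of marks, with $\alpha_c=2\sqrt3-2\approx1.464$.}
\vspace{4pt}
\begin{tabular}{@{}lll@{}}
\toprule
Marks & Gaussian limit attainable & Optimal scale otherwise\\
\midrule
Two-term tail with exponent $\rho$, $\alpha<\alpha_c$ & if and only if $\rho>\alpha^2/4$ & $N^{-\frac{\rho(2+\alpha)}{\alpha(\alpha+2\rho)}}$\\
Pareto & if and only if $\alpha<\alpha_c$ & $N^{-\frac{4-\alpha^2}{\alpha(4-\alpha)}}$\\
Stable & for all $0<\alpha<2$ & \\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Related work.}
Common noise created by collateral jumps was studied by Erny, L\"ocherbach and Loukianova in the diffusive scaling \cite{ELL1,ELL2}, and recently by Bally and L\"ocherbach \cite{BL}. The stable scaling is treated by L\"ocherbach, Loukianova and Marini \cite{LLM1,LLM2}. These papers prove conditional propagation of chaos or bound mean errors. The closest work is \cite{Autran}. We use its model and its sampling theorem for a prescribed signal, recalled as Proposition~\ref{pr:sampling}.

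For random walks and L\'evy processes, couplings with a stable process appear in \cite{Stout,BD,CDH,GKM}, and Wasserstein rates at one time in \cite{Xu}. There the jump rate does not depend on the path. Several of our tools have classical sources. Coupling blocks conditionally on their sums goes back to Koml\'os, Major and Tusn\'ady \cite{KMT}. We move the summands by the method of Dacorogna and Moser \cite{DM}. Small jumps are replaced at a cost in total variation, as in \cite{CDM}. The statistic in the lower bound is a variant of the realized Laplace transform \cite{TT}.

\paragraph{Organization.}
Section~\ref{se:criterion} states the criterion. Section~\ref{se:upper} describes the coupling and Section~\ref{se:lower} the obstruction. The proofs are in Appendices~\ref{ap:A}, \ref{ap:B} and~\ref{ap:C}.

\subsection{Notation and function spaces}
Let $\T^d=\R^d/\Z^d$ and $e_k(x)=e^{2\pi ik\cdot x}$ for $k\in\Z^d$. We write $H^{-s}$ for the negative Sobolev space on $\T^d$ and $W_1$ for the Wasserstein distance. Path spaces $D([0,T];E)$ carry the $J_1$ topology, and $\|\cdot\|_\infty$ is the uniform norm. The bounded-Lipschitz distance $d_{\rm BL}$ refers to a bounded $J_1$ metric dominated by the uniform distance. The symbols $O_\Pp$ and $o_\Pp$ denote orders in probability as $N\to\infty$. Constants $c,C>0$ may change from line to line and do not depend on $N$.

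For $0<\alpha<2$, let $\nu(\mathrm dz)=c_\nu|z|^{-d-\alpha}\dd z$, normalized by $\int(1-\cos\xi\cdot z)\,\nu(\mathrm dz)=|\xi|^\alpha$. Put
\begin{equation}\label{eq:gamma}
\gamma(\beta)=\frac{\beta(2+\alpha)}{\alpha(\alpha+2\beta)},\qquad 0<\beta<1.
\end{equation}
This function is increasing, $\beta/\alpha<\gamma(\beta)<1/\alpha$, and $\gamma(\alpha^2/4)=1/2$.

\section{An exact criterion for the conditional central limit theorem}\label{se:criterion}
\subsection{Model and couplings}
Fix $T>0$, $d\ge1$, $0<\alpha<2$ and a matrix $\sigma$, possibly degenerate. Let $m(\mu)=(\mu(g_1),\dots,\mu(g_q))$.

\begin{assumption}[Coefficients]\label{as:coef}
Fix $s>d/2+3$. The functions $B:\T^d\times\R^q\to\R^d$ and $g_1,\dots,g_q,f:\T^d\to\R$ are bounded, with bounded continuous derivatives up to order $\lceil s\rceil+2$. Moreover $0<\underline f\le f\le\bar f$.
\end{assumption}

The private input $\omega=(X_0^i,W^i)_{i\ge1}$ consists of independent initial states with law $\mu_0$ and independent Brownian motions. For $\ell\in D([0,T];\R^d)$ with $\ell_0=0$, let $\mu^{N,\ell}$ be the empirical law of
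\[
X^i_t=X^i_0+\int_0^tB\bigl(X^i_u,m(\mu^{N,\ell}_u)\bigr)\dd u+\sigma W^i_t+\ell_t,\qquad 1\le i\le N.
\]
Let $\mu^\ell$ be the corresponding McKean--Vlasov flow. Define the rates
\[
\Lambda^N_t(\ell)=\mu^{N,\ell}_{t-}(f),\qquad \Lambda^\infty_t(\ell)=\mu^\ell_{t-}(f).
\]
Synchronous coupling and Gronwall's inequality give, for $\Lambda\in\{\Lambda^N,\Lambda^\infty\}$ and every $\omega$,
\begin{equation}\label{eq:lip}
\sup_{t\le T}W_1(\mu^{N,\ell}_t,\mu^{N,\ell'}_t)\le C\|\ell-\ell'\|_\infty,\qquad
|\Lambda_t(\ell)-\Lambda_t(\ell')|\le C\sup_{u<t}|\ell_u-\ell'_u|.
\end{equation}
We use one result of \cite{Autran}. It holds for every c\`adl\`ag path and does not involve $\alpha$.

\begin{proposition}[Sampling with a prescribed signal, {\cite[Lemma~A.1]{Autran}}]\label{pr:sampling}
For deterministic $\ell$,
\[
\Ee\Bigl[\sup_{t\le T}\|\mu^{N,\ell}_t-\mu^\ell_t\|^2_{H^{-s}}\Bigr]\le C/N,
\]
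with $C$ independent of $\ell$. The fields $\sqrt N(\mu^{N,\ell}-\mu^\ell)$ converge in law in $D([0,T];H^{-s})$ to a centered Gaussian law $\mathsf G^\ell$. It is the law of the solution of the linearized equation along $\mu^\ell$.
\end{proposition}

\begin{assumption}[Marks]\label{as:marks}
The mark $U\in\R^d$ is rotation invariant. Its characteristic function satisfies
\[
1-\varphi(\xi)=|\xi|^\alpha\{1+w(|\xi|)\},\qquad w(y)\to0\quad\text{as }y\downarrow0.
\]
\end{assumption}

This says that $U$ lies in the normal domain of attraction of the stable law. Assumptions~\ref{as:coef} and~\ref{as:marks} are in force throughout.

Put $\nu_N=N\Law(N^{-1/\alpha}U)$. Given $\omega$, the \emph{microscopic signal} $L^N$ is the pure-jump process whose jumps have compensator $\Lambda^N_t(L^N)\dd t\,\nu_N(\mathrm dz)$. The finite system is $\mu^N=\mu^{N,L^N}$. Thus particle $i$ fires at rate $f(X^i)$, and each firing translates all particles by a fresh copy of $N^{-1/\alpha}U$.

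The \emph{limit} is $\mu=\mu^L$, where
\begin{equation}\label{eq:limit}
L_t=\int_0^t\Lambda^\infty_u(L)^{1/\alpha}\dd S_u
\end{equation}
and $S$ is the symmetric L\'evy process with L\'evy measure $\nu$. By \eqref{eq:lip}, this equation has a unique solution \cite[Theorem~V.7]{Protter}. It is the limit equation of \cite{LLM1} without main jumps. For $\alpha<1$, the pair $(L,\mu)$ has the law of the reference system in \cite{Autran}. A \emph{coupling} is any joint realization of the finite system and the limit.

\subsection{Fluctuations and their conditional law}
We say that $U$ has a \emph{tail density} if, for some $x_0$ and some function $\vartheta$,
\[
\Pp(U\in\mathrm du)=\{1+\vartheta(|u|)\}\,\nu(\mathrm du)\qquad\text{on }\{|u|>x_0\}.
\]
The law of $U$ on $\{|u|\le x_0\}$ may be singular. We call the tail density \emph{regular} if $\vartheta$ is eventually monotone, or if $\vartheta(x)=o(x^{-\alpha^2/4})$.

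\begin{theorem}[Exact criterion]\label{th:main}
Let $d\ge1$ and $0<\alpha<2$. Suppose that $U$ has a regular tail density and that $\mu_0$ is not the uniform law. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There are couplings under which $\sqrt N(\mu^N-\mu)$ is tight in $D([0,T];H^{-s})$.
\item There are couplings with $L$ independent of $\omega$ such that $\|L^N-L\|_\infty=o_\Pp(N^{-1/2})$ and
\[
d_{\rm BL}\Bigl(\Law\bigl(\sqrt N(\mu^N-\mu)\,\big|\,L\bigr),\ \mathsf G^L\Bigr)\longrightarrow0\quad\text{in probability.}
\]
\item $1-\varphi(\xi)=|\xi|^\alpha+o\bigl(|\xi|^{\alpha+\alpha^2/4}\bigr)$ as $\xi\to0$.
\end{enumerate}
The implication (iii)$\Rightarrow$(ii) holds for every $\mu_0$. The implication (i)$\Rightarrow$(iii) needs no tail density.
\end{theorem}

For $\alpha<1$, the kernel $\mathsf G^L$ is the Gaussian kernel of \cite{Autran}. Write $\mathfrak e=\Law(U)-\nu$.

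\begin{corollary}[The critical index]\label{co:index}
Suppose that $\mu_0$ is not uniform, and put $\alpha_c=2\sqrt3-2$. Let $\vartheta(x)=Dx^{-\rho}$ for large $x$, with $\rho>0$.
\begin{enumerate}[label=(\alph*)]
\item If $D\ne0$ and $\rho\le\alpha^2/4$, then (i)--(iii) fail.
\item If $D=0$ or $\rho>\alpha^2/4$, they hold for $\alpha<\alpha_c$. For $\alpha\ge\alpha_c$ they hold if and only if $\int|u|^2\,\mathfrak e(\mathrm du)=0$.
\end{enumerate}
For Pareto marks, $\Law(U)=\nu|_{\{|u|>x_0\}}$, they hold if and only if $\alpha<\alpha_c$. For stable marks, $\varphi(\xi)=e^{-|\xi|^\alpha}$, they hold for all $0<\alpha<2$.
\end{corollary}

In dimension one, these two-term tails include the symmetric laws of \cite{LLM1}. For $\alpha<1$ and $\alpha^2/4<\rho\le\alpha/2$, rank coupling produces a shift or a divergence \cite{Autran}. Corollary~\ref{co:index} shows that another coupling removes both.

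\paragraph{Proof idea.}
Suppose that $w(y)$ has order $y^\beta$. There are about $R^{-\alpha}$ jumps of size $R$, and their law has a relative error $\kappa(R)=(N^{1/\alpha}R)^{-\beta}$. This error is statistically invisible when $\kappa(R)\ll R^{\alpha/2}$. At smaller scales it can be corrected by moving each jump by $R\kappa(R)$, and these displacements can be made to cancel. The cost is largest at the scale $\epsilon$ where $\kappa(\epsilon)=\epsilon^{\alpha/2}$. It equals $\epsilon\kappa(\epsilon)=N^{-\gamma(\beta)}$, which is $N^{-1/2}$ at $\beta=\alpha^2/4$. Theorems~\ref{th:upper} and~\ref{th:lower} make this precise. Appendix~\ref{ap:C} deduces the criterion.

\section{Optimal coupling of the common signals}\label{se:upper}
\begin{theorem}[Signal coupling]\label{th:upper}
Let $0<\beta<1$ and $\gamma=\gamma(\beta)$. Suppose that $U$ has a tail density and
\begin{equation}\label{eq:hyp}
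|\vartheta(x)|+|w(1/x)|=O(x^{-\beta}),\qquad x\to\infty.
\end{equation}
For every sequence $(\varepsilon_N)$ with $N^\gamma\varepsilon_N\to\infty$, there are couplings with $L$ independent of $\omega$ and
\[
\|L^N-L\|_\infty=o_\Pp(\varepsilon_N).
\]
If \eqref{eq:hyp} holds with $o$ in place of $O$, one can take $\varepsilon_N=N^{-\gamma}$.
\end{theorem}

\paragraph{Proof idea.}
The coupling of the marks looks into the future, while the jump rates depend on the signal itself. We separate the two by a change of measure. For a process with about $\mathsf n$ jumps, a change of rate of size $o(\mathsf n^{-1/2})$ is negligible in total variation. This remains true when all marks are revealed at time zero.

We first replace the smallest jumps by fewer, larger ones with the same moments. After this step $\mathsf n=o(N)$, so the sampling error in the rate is negligible too. It remains to couple two random walks. We write the difference of their step laws as a sum of dyadic pieces with many vanishing moments. Each piece perturbs a Gaussian component of the step law, and is removed by moving groups of steps without changing their sums. Appendices~\ref{ap:A} and~\ref{ap:B} give the proof.

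\begin{remark}[Mean errors]
Take $B=0$, $\sigma=0$, $f=1$ and $|w(y)|\asymp y^\beta$. For $t>0$ and $k\ne0$ with $\mu_0(e_k)\ne0$, the L\'evy--Khintchine formula gives $|\Ee\mu^N_t(e_k)-\Ee\mu_t(e_k)|\asymp N^{-\beta/\alpha}$. If $\beta<\alpha/2$, then $\sqrt N\,\Ee\|\mu^N_t-\mu_t\|_{H^{-s}}\to\infty$ under every coupling. For Pareto marks with $4/3<\alpha<\alpha_c$, the Gaussian limit thus holds although the first absolute moment diverges.
\end{remark}

\begin{remark}[The tail density]
Some local regularity is needed. Round the radius of a Pareto mark up to the set $\{j^{1/\rho}:j\ge1\}$, with $\rho<1$. The distribution function has relative tail remainder $O(x^{-\rho})$. The jumps of $L^N$ of size near one have norms on a grid of mesh comparable to $N^{-\rho/\alpha}$, whereas those of $L$ have a density. No coupling then gives $\|L^N-L\|_\infty=o_\Pp(N^{-\rho/\alpha})$. For such marks the signal threshold $\alpha/2$ cannot be lowered.
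\end{remark}

\section{An obstruction for every coupling}\label{se:lower}
\begin{theorem}[Necessity]\label{th:lower}
Suppose that $\mu_0$ is not uniform. Let $0<\beta\le\alpha^2/4$ and $\gamma=\gamma(\beta)$. If there are couplings under which $N^\gamma(\mu^N-\mu)$ is tight in $D([0,T];H^{-s})$, then $w(y)=o(y^\beta)$ as $y\downarrow0$.
\end{theorem}

\paragraph{Proof idea.}
A nonzero Fourier mode of the empirical law records the increments of the signal. Tightness makes the increments of $L^N-L$ on short blocks $o(N^{-\gamma})$ on average. An average of cosines of these increments estimates the characteristic exponent at frequency $1/\epsilon$ with precision $\epsilon^{\alpha/2}$. The two exponents must therefore agree to this precision. See Appendix~\ref{ap:C}.

\begin{corollary}[Optimal scale]\label{co:scale}
Suppose that $\mu_0$ is not uniform, $\vartheta(x)=O(x^{-\beta})$ and $|w(y)|\asymp y^\beta$, with $0<\beta\le\alpha^2/4$. Let $\gamma=\gamma(\beta)$. Couplings with $\sup_{t\le T}\|\mu^N_t-\mu_t\|_{H^{-s}}=o_\Pp(\varepsilon_N)$ exist whenever $N^\gamma\varepsilon_N\to\infty$. They do not exist for $\varepsilon_N=N^{-\gamma}$.
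\end{corollary}

In \cite{LLM1}, the firing particle does not receive its own jump. This does not affect the conclusions.

\begin{corollary}[Source exclusion]\label{co:exclusion}
Theorems~\ref{th:main} and~\ref{th:lower} and Corollaries~\ref{co:index} and~\ref{co:scale} remain true if each jump translates all particles except the one that fired.
\end{corollary}

\section{Conclusions}
For regular marks, the existence of a conditional functional central limit theorem is decided by the mark law alone, through the exponent $\alpha^2/4$. The restrictions $\alpha<1$ and $\rho>\alpha/2$ come from particular couplings. Our results concern rotation-invariant marks and rates bounded away from zero, and they do not cover main jumps. The couplings are not adapted, and we do not determine the threshold for adapted couplings.

\appendix
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

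\section{Changing the rate and replacing the small jumps}\label{ap:A}
The jump measures below are rotation invariant and may depend on $N$. Write
\[
[\mathfrak a]_j=\int|z|^{2j}\,\mathfrak a(\mathrm dz),\qquad \cS(R)=\{R<|z|\le2R\}.
\]
Thus $[\mathfrak a]_0$ is the mass. By rotation invariance, $[\mathfrak a]_1,\dots,[\mathfrak a]_p$ determine all moments of orders $2$ to $2p+1$. In this appendix and the next, every filtration contains $\sigma(\omega)$ at time zero.

Let $\Lambda\in\{\Lambda^N,\Lambda^\infty\}$ and let $\fn$ be finite. We denote by $\cM(\Lambda,\fn)$ the law of $(\omega,\ell)$, where, given $\omega$, the path $\ell$ is the sum of jumps with compensator $\Lambda_t(\ell)\dd t\,\fn(\mathrm dz)$. This law is constructed jump by jump and is determined by the compensator. The finite system corresponds to $\cM(\Lambda^N,\nu_N)$. We also write $\cM(\Lambda^\infty,\nu)$ for the law of $(\omega,L)$ with $L$ independent of $\omega$.

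Two sequences of such laws are \emph{$r_N$-close} if they can be realized with the same $\omega$ and $\|\ell-\ell'\|_\infty=O_\Pp(r_N)$. This relation is transitive, by gluing. If the total variation distance tends to zero, maximal coupling given $\omega$ makes the laws $r_N$-close for every positive sequence $r_N$.

\subsection{Two stability estimates}
\begin{lemma}[Change of rate]\label{le:girsanov}
For each $N$, let a marked point process have compensator $\lambda_t\dd t\,\fn(\mathrm dz)$ under $\Pp$, with $\fn$ finite. Let $\lambda,\lambda'$ be predictable with values in $[\underline f,\bar f]$. Suppose that
\[
[\fn]_0\int_0^T(\lambda_t-\lambda'_t)^2\dd t\longrightarrow0\quad\text{in probability.}
\]
Then there is a probability $\Pp'$, equal to $\Pp$ on $\cF_0$, under which the compensator is $\lambda'_t\dd t\,\fn(\mathrm dz)$, and $\|\Pp-\Pp'\|_{\rm TV}\to0$.
\end{lemma}

\begin{proof}
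Let $K$ count the points, and let $\mathcal E$ be the stochastic exponential of
\[
M=\int(\lambda'/\lambda-1)\,(\mathrm dK-[\fn]_0\lambda\dd t).
\]
The rates are bounded, so $\mathcal E$ is a martingale. By Girsanov's theorem \cite[Chapter~III]{JS}, $\Pp'=\mathcal E_T\Pp$ gives the required compensator. The bracket $\langle M\rangle$ is continuous, and $\langle M\rangle_T\to0$ in probability. If $\tau$ is the first time it reaches $\delta$, then $\Ee(\mathcal E_{\tau\wedge T}-1)^2\le e^\delta-1$. Hence $\mathcal E_T\to1$ in probability. Since $\mathcal E_T\ge0$ has mean one, it converges in $L^1$.
\end{proof}

\begin{lemma}[The stable equation]\label{le:sde}
For each $N$, let $\ell$ be a semimartingale started at zero with characteristics $(0,0,\lambda_t\dd t\,\nu(\mathrm dz))$, for a symmetric truncation, where $\lambda\in[\underline f,\bar f]$. If $\sup_t|\lambda_t-\Lambda^\infty_t(\ell)|=O_\Pp(r_N)$, then the law of $(\omega,\ell)$ is $r_N$-close to $\cM(\Lambda^\infty,\nu)$.
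\end{lemma}

\begin{proof}
By scaling and symmetry, $S=\int\lambda^{-1/\alpha}\dd\ell$ has characteristics $(0,0,\mathrm dt\,\nu(\mathrm dz))$. It is therefore a stable process independent of $\cF_0$. Let $L$ solve \eqref{eq:limit} with this $S$. Then $\ell-L=\int H\dd S$, where $H$ is bounded and, by \eqref{eq:lip},
\[
|H_t|\le C\sup_{u<t}|\ell_u-L_u|+C|\lambda_t-\Lambda^\infty_t(\ell)|.
\]
Fix $M$, and let $\tau$ be the first time at which $|\Delta S|>M$ or $|\lambda-\Lambda^\infty(\ell)|>Mr_N$. Before $\tau$, the process $S$ agrees with a square-integrable martingale whose bracket has trace $C_Mt$. The inequalities of Doob and Gronwall give
\[
\Ee\Bigl[\sup_{t<\tau,\ t\le T}|\ell_t-L_t|^2\Bigr]\le C_Mr_N^2.
\]
Finally, $\limsup_N\Pp(\tau\le T)\to0$ as $M\to\infty$.
\end{proof}

\subsection{Matching moments of the small jumps}
\begin{proposition}[Replacement]\label{pr:replace}
Fix $\theta>0$ and an integer $p\ge2/\theta$. Let $N^{-1/\alpha}\le R\le1$. Let $\fn,\fn'$ agree on $\{|z|>2R\}$, and let $\mathfrak s,\mathfrak s'$ be their restrictions to $\{|z|\le2R\}$. Suppose that
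\begin{enumerate}[label=(\alph*)]
\item $[\mathfrak s]_j=[\mathfrak s']_j$ for $1\le j\le p$, and $[\mathfrak s]_1\le CR^{2-\alpha}$;
\item $\mathfrak s,\mathfrak s'\ge\nu/2$ on $\cS(R)$;
\item each of $\fn,\fn'$ either has mass $o((RN^\theta)^{-2})$, or equals $\nu$, in which case $\Lambda=\Lambda^\infty$.
\end{enumerate}
Then $\cM(\Lambda,\fn)$ and $\cM(\Lambda,\fn')$ are $RN^\theta$-close.
\end{proposition}

\begin{proof}
Let $J,J'$ be the symmetric L\'evy processes with measures $\mathfrak s,\mathfrak s'$. Put $h=R^\alpha N^\theta$.

\emph{Block sums.} Fix a smooth radial probability density $\pi$ supported in $\cS(1)$, with finite Fisher information. Let $\pi_R$ be its dilation by $R$. By (b), both $\mathfrak s$ and $\mathfrak s'$ dominate $\mathfrak p=cR^{-\alpha}\pi_R(z)\dd z$. The number of $\mathfrak p$-jumps in time $h$ is at least $n=\lfloor cN^\theta/2\rfloor$, except with probability $e^{-c'N^\theta}$.

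The score of a sum of $n'$ independent copies is the conditional expectation of the average of their scores. Hence $\|\nabla\pi_R^{*n'}\|_{L^1}\le C(n'R^2)^{-1/2}$. Splitting the summands into $2p+2$ groups gives
\[
\|D^{2p+2}\pi_R^{*n}\|_{L^1}\le C(nR^2)^{-p-1}.
\]
For a Borel set $E$, let $\phi(x)$ be the probability that there are at least $n$ $\mathfrak p$-jumps and that $x$ plus their sum lies in $E$. Then $\|D^{2p+2}\phi\|_\infty\le C(nR^2)^{-p-1}$.

Let $Y,Y'$ be the symmetric L\'evy processes with measures $\mathfrak s-\mathfrak p$ and $\mathfrak s'-\mathfrak p$, taken independent. Differentiate $\Ee\phi(Y_a+Y'_{h-a})$ in $a$. By Taylor's formula and (a), the difference of the two generators applied to $\phi$ is at most $C\|D^{2p+2}\phi\|_\infty R^{2p+2-\alpha}$. Therefore
\[
\|\Law(J_h)-\Law(J'_h)\|_{\rm TV}\le Ch\,(nR^2)^{-p-1}R^{2p+2-\alpha}+2e^{-c'N^\theta}\le CN^{-\theta p}\le CN^{-2}.
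\]
At most $CN$ blocks of length $h$ cover $[0,\bar fT]$. Couple $J$ and $J'$ independently on these blocks. With probability tending to one, $J_{ih}=J'_{ih}$ at all block endpoints.

On one block, each process is a martingale with variance at most $CR^2N^\theta$ and jumps at most $2R$. Bernstein's inequality bounds the probability of an oscillation larger than $RN^\theta$ by $Ce^{-cN^\theta}$. With probability tending to one, no block has such an oscillation.

\emph{A common clock.} Let $Q$ be a compound Poisson process with measure $\fn|_{\{|z|>2R\}}$. Take $\omega$, $Q$ and $(J,J')$ independent. The path $\widehat S_a=Q_a+J_{h\lfloor a/h\rfloor}$ is piecewise constant, so the equation
\[
A_t=\int_0^t\Lambda_u(\widehat S\circ A)\dd u
\]
has a unique solution, constructed jump by jump. Put $\widehat\ell=\widehat S\circ A$ and $\ell=(Q+J)\circ A$.

The value $A^{-1}(a)$ is determined by $\omega$ and by $\widehat S$ on $[0,a)$. Thus each $A_t$ is a stopping time for the filtration of $(\omega,Q,J)$. In the time-changed filtration, $\ell$ has characteristics $(0,0,\Lambda_t(\widehat\ell)\dd t\,\fn(\mathrm dz))$. Moreover $\|\ell-\widehat\ell\|_\infty=O_\Pp(RN^\theta)$, so \eqref{eq:lip} gives $\|\Lambda(\widehat\ell)-\Lambda(\ell)\|_\infty=O_\Pp(RN^\theta)$. By (c) and Lemma~\ref{le:girsanov} or Lemma~\ref{le:sde}, the law of $(\omega,\ell)$ is $RN^\theta$-close to $\cM(\Lambda,\fn)$.

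Define $\widehat\ell'$ and $\ell'$ in the same way from $(\omega,Q,J')$, in their own filtration. The law of $(\omega,\ell')$ is $RN^\theta$-close to $\cM(\Lambda,\fn')$. When the block endpoints agree, $\widehat\ell=\widehat\ell'$. Hence $\|\ell-\ell'\|_\infty=O_\Pp(RN^\theta)$.
\end{proof}

\section{Construction of the coupling}\label{ap:B}
\subsection{Moving Gaussian steps without changing their sum}
Let $\mathsf g$ be the standard Gaussian law on $\R^d$. We write $\chi^2(P\,|\,P')=\int(\mathrm dP/\mathrm dP'-1)^2\dd P'$. This quantity bounds the relative entropy.

\begin{lemma}[Gaussian groups]\label{le:gauss}
Let $u$ be bounded and orthogonal in $L^2(\mathsf g)$ to all polynomials of degree at most $2p+1$. Suppose $n\|u\|_\infty\le1/12$. There is a law $\widetilde P$ on $(\R^d)^n$ with
\[
\chi^2\bigl(((1+u)\mathsf g)^{\otimes n}\,\big|\,\widetilde P\bigr)\le C_p\|u\|_\infty^2\,n^{-2p},
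\]
and a coupling $(z,z')$ of $\widetilde P$ and $\mathsf g^{\otimes n}$ such that, almost surely,
\[
\sum_{i=1}^nz_i=\sum_{i=1}^nz'_i,\qquad \max_{k\le n}\Bigl|\sum_{i=1}^k(z_i-z'_i)\Bigr|\le16\,n^{3/2}\|u\|_\infty.
\]
\end{lemma}

\begin{proof}
Expectations are under $\mathsf g^{\otimes n}$. Put
\[
\Sigma=\sum_iz_i,\qquad \Psi=\prod_i(1+u(z_i)),\qquad \bar\Psi=\Ee[\Psi\,|\,\Sigma],\qquad \widetilde P=(\Psi/\bar\Psi)\,\mathsf g^{\otimes n}.
\]
The law of $\Sigma$ is the same under $\widetilde P$ and $\mathsf g^{\otimes n}$. Thus the $\chi^2$ distance in the statement is $\|\bar\Psi-1\|_{L^2}^2$.

For a set $I$ of $k\ge1$ indices, let $G_I=\prod_{i\in I}u(z_i)$ and $\Sigma_I=\sum_{i\in I}z_i$. The function $\Ee[G_I\,|\,\Sigma_I]$ has no Hermite component of degree below $2p+2$. The normalized sums $\Sigma_I$ and $\Sigma$ have correlation $\sqrt{k/n}$, and $\Ee[G_I\,|\,\Sigma]=\Ee[\Ee[G_I\,|\,\Sigma_I]\,|\,\Sigma]$. Mehler's formula gives $\|\Ee[G_I\,|\,\Sigma]\|_{L^2}\le(k/n)^{p+1}\|u\|_\infty^k$. Summing over $I$,
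\[
\|\bar\Psi-1\|_{L^2}\le n^{-p-1}\sum_{k\ge1}\frac{k^{p+1}}{k!}(n\|u\|_\infty)^k\le C_p\|u\|_\infty n^{-p}.
\]

For the coupling, put $v=\Psi/\bar\Psi-1$. Since $|\Psi-1|\le2n\|u\|_\infty\le1/6$, we have $\|v\|_\infty\le5n\|u\|_\infty\le1/2$. Also $\Ee[v\,|\,\Sigma]=0$. Let $y$ be orthonormal coordinates on the subspace $\{\Sigma=0\}$, and let $(\mathsf P_t)$ be the Ornstein--Uhlenbeck semigroup acting on $y$ alone. Define
\[
\mathbf b=\int_0^\infty\nabla_y\mathsf P_tv\dd t.
\]
The bound $|\nabla_y\mathsf P_tv|\le e^{-t}(1-e^{-2t})^{-1/2}\|v\|_\infty$ gives $|\mathbf b|\le\frac\pi2\|v\|_\infty$. Gaussian integration by parts gives $\Ee[\mathbf b\cdot\nabla\phi]=\Ee[v\phi]$ for smooth compactly supported $\phi$.

Hence the laws $(1+\tau v)\mathsf g^{\otimes n}$, $0\le\tau\le1$, solve the continuity equation with velocity $\mathbf b/(1+\tau v)$. This velocity is tangent to the level sets of $\Sigma$ and has norm at most $\pi\|v\|_\infty\le16n\|u\|_\infty$. By the superposition principle \cite[Theorem~8.2.1]{AGS}, a solution with bounded Borel velocity is the family of marginals of a random integral curve. The endpoints of this curve have the same sum and are at Euclidean distance at most $16n\|u\|_\infty$. The Cauchy--Schwarz inequality bounds their partial sums.
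\end{proof}

\subsection{Truncated L\'evy measures}
Recall that $\mathfrak e=\Law(U)-\nu$. For $j\ge1$, put $V_j(x)=\int_{|u|\le x}|u|^{2j}\,\mathfrak e(\mathrm du)$.

\begin{lemma}[Truncated moments]\label{le:moments}
Let $0<\beta<1$ and $\vartheta(x)=O(x^{-\beta})$. Then $x^{\alpha-2j}V_j(x)=O(x^{-\beta})$ for $j\ge2$, and
\[
w(1/x)=\tfrac1{2d}\,x^{\alpha-2}V_1(x)+O(x^{-\beta}).
\]
The same holds with $o$ in place of $O$ throughout.
\end{lemma}

\begin{proof}
Since $4-\alpha-\beta>0$, integration in polar coordinates gives
\[
\int_{|u|\le x}|u|^{2j}|\mathfrak e|(\mathrm du)=O(x^{2j-\alpha-\beta})\quad(j\ge2),\qquad |\mathfrak e|(|u|>x)=O(x^{-\alpha-\beta}).
\]
For $|\xi|=1/x$ we have $x^{-\alpha}w(1/x)=\int(1-\cos\xi\cdot u)\,\mathfrak e(\mathrm du)$. Expand the cosine to second order on $\{|u|\le x\}$, and bound the integrand by $2$ elsewhere.
\end{proof}

From now on assume \eqref{eq:hyp}, and let $N$ be large. Choose $\theta>0$ and then an integer $p$ such that
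\begin{equation}\label{eq:par}
6\theta\le(2-\alpha)\gamma,\qquad \gamma+2\theta<\frac1\alpha,\qquad p\ge\frac2\theta,\qquad \frac9{2p}<1-\beta,\qquad \frac3{\alpha p}<\beta\Bigl(\frac1\alpha-\gamma-2\theta\Bigr).
\end{equation}
Put $R_0=N^{-\gamma-2\theta}$ and
\[
a_N=\frac1{\log N}\vee\sup_{x\ge N^{1/\alpha}R_0}x^\beta\Bigl(|\vartheta(x)|+\max_{1\le j\le p}x^{\alpha-2j}|V_j(x)|\Bigr),\qquad \kappa(R)=a_N(N^{1/\alpha}R)^{-\beta}.
\]
By Lemma~\ref{le:moments}, $a_N$ is bounded. It tends to zero if \eqref{eq:hyp} holds with $o$. Scaling gives, for $R\ge R_0$ and $1\le j\le p$,
\begin{equation}\label{eq:mismatch}
|\nu_N-\nu|\le\kappa(|z|)\,\nu\ \text{ on }\{|z|>R_0\},\qquad
\bigl|[(\nu_N-\nu)\ind_{\{|z|\le R\}}]_j\bigr|\le\kappa(R)R^{2j-\alpha}.
\end{equation}

Given numbers $y_0,\dots,y_p$, there is a radial signed measure $\mathfrak b$ on $\cS(R)$, linear in $y$, such that
\begin{equation}\label{eq:bump}
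[\mathfrak b]_j=y_j\quad(0\le j\le p),\qquad |\mathfrak b|\le C_p\max_j\bigl(|y_j|R^{\alpha-2j}\bigr)\,\nu.
\end{equation}
Indeed, take the basis dual to $1,|z|^2,\dots,|z|^{2p}$ in their span in $L^2(\cS(1),\nu)$, and rescale.

Let $\fn\in\{\nu_N,\nu\}$ and let $R=R(N)$ satisfy $N^{1/\alpha}R\to\infty$. Put $\mathfrak f_R=c_\nu R^{-d-\alpha}\ind_{\{|z|\le R\}}\dd z$. For a constant $b\ge1$, define
\[
\fn^R=\mathfrak f_R+\fn\ind_{\{|z|>R\}}+\mathfrak b,
\]
where $\mathfrak b$ is the measure \eqref{eq:bump} on $\cS(bR)$ with
\[
y_0=(\nu-\fn)(|z|>R),\qquad y_j=[\fn\ind_{\{|z|\le R\}}-\mathfrak f_R]_j\quad(1\le j\le p).
\]
Here $y_0=o(R^{-\alpha})$ and $|y_j|\le CR^{2j-\alpha}$, with $C$ independent of $b$. Hence $|\mathfrak b|\le(Cb^{\alpha-2}+o(1))\nu$. Fix $b$ so large that $|\mathfrak b|\le\nu/4$ for large $N$. Then:
\begin{enumerate}[label=(T\arabic*)]
\item the density of $\fn^R$ lies between $\frac12$ and $2$ times $c_\nu(|z|\vee R)^{-d-\alpha}$;
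\item $\nu_N^R$ and $\nu^R$ have the same mass, of order $R^{-\alpha}$;
\item $\fn^R-\fn$ is supported in $\{|z|\le2bR\}$, and $[\fn^R-\fn]_j=0$ for $1\le j\le p$.
\end{enumerate}
For $R\ge R_0$, put $\mathfrak d_R=\nu_N^R-\nu^R$. By \eqref{eq:mismatch} and the linearity in \eqref{eq:bump},
\begin{equation}\label{eq:d}
[\mathfrak d_R]_0=0,\qquad |\mathfrak d_R|\le C\kappa(|z|)\ind_{\{|z|>R\}}\,\nu.
\end{equation}
By (T3), the measure $\mathfrak d_R-\mathfrak d_{2R}$ is supported in $\{R<|z|\le4bR\}$, and its moments $[\,\cdot\,]_0,\dots,[\,\cdot\,]_p$ vanish.

\subsection{Coupling the marks}
Define $\epsilon_N$ by $\kappa(\epsilon_N)=\epsilon_N^{\alpha/2}$, and put
\begin{equation}\label{eq:delta}
\delta_N=\epsilon_N\kappa(\epsilon_N)=a_N^{\frac{2+\alpha}{\alpha+2\beta}}N^{-\gamma}.
\end{equation}
Let $M_N\to\infty$ with $1\le M_N\le\log N$. Write $\mathsf n$ for the common mass of $\nu_N^{R_0}$ and $\nu^{R_0}$.

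\begin{proposition}[The two walks]\label{pr:walks}
Random walks $Z,Z'$ with step laws $\nu_N^{R_0}/\mathsf n$ and $\nu^{R_0}/\mathsf n$ can be coupled so that, with probability tending to one,
\[
\max_{k\le2\bar fT\mathsf n}|Z_k-Z'_k|\le CM_N\delta_N.
\]
\end{proposition}

\begin{proof}
\emph{Decomposition.} Put $R_j=2^jR_0$, and choose $J$ with $M_N\epsilon_N\le R_J<2M_N\epsilon_N$. For $0\le j<J$, let
\[
\mathfrak g_j=c_1R_j^{-\alpha}\,\mathcal N(0,R_j^2\mathrm I_d).
\]
We have $\sum_jR_j^{-d-\alpha}e^{-|z|^2/2R_j^2}\le C(|z|\vee R_0)^{-d-\alpha}$. By (T1), we can fix $c_1>0$ so that $\mathfrak r=\nu^{R_0}-\sum_j\mathfrak g_j\ge\nu^{R_0}/2$.

Write $\mathfrak d_{R_j}-\mathfrak d_{R_{j+1}}=u_j(z/R_j)\,\mathfrak g_j$. By \eqref{eq:d} and the sentence after it, $\|u_j\|_\infty\le C\kappa(R_j)$, and $u_j$ is orthogonal in $L^2(\mathsf g)$ to all polynomials of degree at most $2p+1$. Thus
\[
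\nu^{R_0}=\mathfrak r+\sum_{j<J}\mathfrak g_j,\qquad
\nu_N^{R_0}=(\mathfrak r+\mathfrak d_{R_J})+\sum_{j<J}\bigl(1+u_j(\cdot/R_j)\bigr)\mathfrak g_j.
\]
All components are positive for large $N$, and corresponding components have equal masses. We may therefore give the steps of both walks the same independent labels, which indicate the component. The expected number of steps with label $j$ up to time $2\bar fT\mathsf n$ is at most $CR_j^{-\alpha}$.

\emph{Groups.} Given the labels, divide the steps with label $j$ into consecutive groups of size
\[
n_j=\lceil2^{3(J-j)/p}\rceil.
\]
Complete the last group by extra steps. Since $2^J\le N^{1/\alpha}$, the last inequality in \eqref{eq:par} gives $\max_jn_j\|u_j\|_\infty\to0$. Hence Lemma~\ref{le:gauss} applies.

Define an intermediate sequence $\widetilde Z$ with the same labels. Its groups with label $j$ are independent, with the law $\widetilde P$ of Lemma~\ref{le:gauss} dilated by $R_j$. Its remaining steps are those of $Z'$. Couple its groups with those of $Z'$ by the lemma. Completed groups contribute nothing to $\widetilde Z-Z'$, and at any time each label has at most one incomplete group. Since $R\kappa(R)=\delta_N(R/\epsilon_N)^{1-\beta}$,
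\[
\max_k|\widetilde Z_k-Z'_k|\le C\sum_{j<J}R_j\kappa(R_j)n_j^{3/2}
\le CM_N\delta_N\sum_{i\ge1}2^{-i(1-\beta-\frac9{2p})}\le CM_N\delta_N.
\]

\emph{Entropy.} We have $\kappa(R)^2R^{-\alpha}=(\epsilon_N/R)^{\alpha+2\beta}$. At $R=R_j$ this is at most $M_N^{-\alpha}2^{4(J-j)}$. Relative entropy is additive over the groups and the remaining steps, given the labels. By Lemma~\ref{le:gauss} and \eqref{eq:d}, the entropy of $Z$ relative to $\widetilde Z$ up to time $2\bar fT\mathsf n$ is at most
\[
C\sum_{j<J}R_j^{-\alpha}\kappa(R_j)^2n_j^{-2p}+C\int_{|z|>R_J}\kappa(|z|)^2\,\nu(\mathrm dz)
\le CM_N^{-\alpha}\sum_{i\ge0}2^{-2i}\longrightarrow0.
\]
By Pinsker's inequality, $Z$ and $\widetilde Z$ can be made equal on this range with probability tending to one. Continue $Z$ and $Z'$ independently afterwards.
\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}}
By \eqref{eq:delta}, we can choose $M_N$ so that $r_N=M_N\delta_N$ is $o(\varepsilon_N)$, in both cases of the theorem. Note that $N^{-\gamma-\theta}=o(r_N)$. We show that consecutive laws in the list
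\[
\cM(\Lambda^N,\nu_N),\quad \cM(\Lambda^N,\nu_N^{R_0}),\quad \cM(\Lambda^\infty,\nu_N^{R_0}),\quad \cM(\Lambda^\infty,\nu^{R_0}),\quad \cM(\Lambda^\infty,\nu)
\]
are $r_N$-close.

\emph{Step 1: the small microscopic jumps.} Choose finitely many exponents $1/\alpha=v_0>v_1>\dots>v_k=\gamma+2\theta$ with gaps at most $\theta$. Put $\fn_0=\nu_N$, and $\fn_i=\nu_N^R$ with $R=N^{-v_i}$ for $i\ge1$. Apply Proposition~\ref{pr:replace} to $\fn_i$ and $\fn_{i+1}$ at the scale $bN^{-v_{i+1}}$. Conditions (a) and (b) follow from (T1), (T3) and the tail density. Both masses are at most $CN^{\alpha v_i}$, and \eqref{eq:par} gives
\[
\alpha v_i-2v_{i+1}+2\theta\le-(2-\alpha)\gamma+4\theta<0.
\]
So (c) holds. Each of the $k$ replacements costs $O_\Pp(N^{-\gamma-\theta})$.

\emph{Step 2: the sampling error in the rate.} Under $\cM(\Lambda^\infty,\nu_N^{R_0})$, the path $\ell$ is independent of $\omega$. Proposition~\ref{pr:sampling} gives
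\[
\mathsf n\,\Ee\int_0^T\bigl(\Lambda^N_t(\ell)-\Lambda^\infty_t(\ell)\bigr)^2\dd t\le CR_0^{-\alpha}/N\longrightarrow0.
\]
By Lemma~\ref{le:girsanov}, the second and third laws are close in total variation.

\emph{Step 3: the marks.} Take $(Z,Z')$ from Proposition~\ref{pr:walks}, independent of $\omega$, and include both walks in $\cF_0$. Let $K$ be the counting process with rate $\mathsf n\Lambda^\infty_t(Z'\circ K)$. Then $(\omega,Z'\circ K)$ has law $\cM(\Lambda^\infty,\nu^{R_0})$. Since $K_T\le2\bar fT\mathsf n$ with probability tending to one,
\[
\|Z\circ K-Z'\circ K\|_\infty=O_\Pp(r_N).
\]
Moreover $\mathsf nr_N^2\le CN^{\alpha(\gamma+2\theta)-2\gamma}\log^2N\to0$ by \eqref{eq:par}. By \eqref{eq:lip}, Lemma~\ref{le:girsanov} applies to $K$ with $\lambda'=\Lambda^\infty(Z\circ K)$. Under the resulting probability $\Pp'$, the law of $(\omega,Z)$ is unchanged and $K$ has rate $\mathsf n\Lambda^\infty_t(Z\circ K)$. So $(\omega,Z\circ K)$ has law $\cM(\Lambda^\infty,\nu_N^{R_0})$ under $\Pp'$. Since $\|\Pp-\Pp'\|_{\rm TV}\to0$, the third and fourth laws are $r_N$-close.

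\emph{Step 4: the small stable jumps.} Apply Proposition~\ref{pr:replace} to $\nu^{R_0}$ and $\nu$ at the scale $bR_0$. Condition (c) holds because $R_0^{2-\alpha}N^{2\theta}\to0$. The cost is $O_\Pp(N^{-\gamma-\theta})$.

Gluing these couplings gives $\|L^N-L\|_\infty=O_\Pp(r_N)=o_\Pp(\varepsilon_N)$. The last law makes $L$ independent of $\omega$. Gluing over $(\omega,L)$ also places all $N$ on one space with the same limit. \qed

\section{The obstruction and the criterion}\label{ap:C}
\subsection{Proof of Theorem~\ref{th:lower}}
Choose $k\ne0$ with $\mu_0(e_k)\ne0$. Put $\mathcal A_\mu\phi=B(\cdot,m(\mu))\cdot\nabla\phi+\frac12\operatorname{tr}(\sigma\sigma^\top D^2\phi)$, and define
\[
F_t=e^{-2\pi ik\cdot L_t}\mu_t(e_k),\qquad F^N_t=e^{-2\pi ik\cdot L^N_t}\mu^N_t(e_k).
\]
The derivative $\dot F_t=e^{-2\pi ik\cdot L_t}\mu_t(\mathcal A_{\mu_t}e_k)$ is bounded. So there are deterministic $T_0,c_0>0$ with $|\mu_t(e_k)|\ge2c_0$ on $[0,T_0]$.

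Let $\epsilon=\epsilon(N)\to0$ with $N^{1/\alpha}\epsilon\to\infty$. Put
\[
h=\epsilon^\alpha,\qquad \xi=\frac k{\epsilon|k|},\qquad \bar w=w(N^{-1/\alpha}/\epsilon).
\]
Then $\bar w\to0$. Consider the $\lfloor T_0/h\rfloor$ consecutive blocks $I=(t_I,t_I+h]$ starting at zero. Write $\Delta_I$ for an increment on $I$ and $\Av$ for the average over the blocks. Tightness gives
\begin{equation}\label{eq:sup}
\sup_{t\le T}\|\mu^N_t-\mu_t\|_{H^{-s}}=O_\Pp(N^{-\gamma}).
\end{equation}

\emph{Step 1: each signal reveals its exponent.} Put $\lambda^N_t=\mu^N_t(f)$ and $\lambda_t=\mu_t(f)$, and let $\bar\lambda^N_I,\bar\lambda_I$ be their means on $I$. Since $1-\varphi(\xi')\le C|\xi'|^\alpha$ for all $\xi'$, the integrals $\int(1\wedge|z|^2)\,\nu_N(\mathrm dz)$ are bounded. By symmetry and the particle equation,
\begin{equation}\label{eq:incr}
\Ee[1\wedge|L^N_t-L^N_u|^2]+\Ee|\lambda^N_t-\lambda^N_u|^2\le C|t-u|.
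\end{equation}
The same holds for $L$ and $\lambda$.

We have $\int(1-\cos\xi\cdot z)\,\nu_N(\mathrm dz)=(1+\bar w)/h$. The exponential martingale of $L^N$ shows that
\[
D_I=e^{(1+\bar w)\bar\lambda^N_I}\cos(\xi\cdot\Delta_IL^N)-1
\]
is a bounded martingale difference sequence in the natural filtration of the finite system. Moreover
\[
\cos(\xi\cdot\Delta_IL^N)-e^{-(1+\bar w)\bar\lambda^N_I}=e^{-(1+\bar w)\lambda^N_{t_I}}D_I+O\bigl(|\bar\lambda^N_I-\lambda^N_{t_I}|\bigr).
\]
The limit satisfies the same identities with $\bar w=0$, in its own filtration. Orthogonality and \eqref{eq:incr} give
\begin{equation}\label{eq:cos}
\Ee\bigl|\Av\{\cos(\xi\cdot\Delta_IL^N)-e^{-(1+\bar w)\bar\lambda^N_I}\}\bigr|
+\Ee\bigl|\Av\{\cos(\xi\cdot\Delta_IL)-e^{-\bar\lambda_I}\}\bigr|\le C\sqrt h.
\end{equation}
This estimate uses only the two marginal laws.

\emph{Step 2: tightness controls the increments.} Put $\zeta=(\mu^N-\mu)(e_k)$. We work on the event $\|\zeta\|_\infty\le c_0$, whose probability tends to one. On $[0,T_0]$, the principal logarithm $q_t=\log(1+\zeta_t/\mu_t(e_k))$ is defined, and
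\[
q_t=2\pi i\,k\cdot(L^N_t-L_t)+G_t\pmod{2\pi i},
\]
where $G$ is a continuous branch of $\log(F^N/F)$.

Apply It\^o's formula to $\log F^N$ in the filtration of the finite system, and subtract $\log F$ pathwise. This gives
\[
\mathrm dG_t=\Bigl(\frac{\mu^N_t(\mathcal A_{\mu^N_t}e_k)}{\mu^N_t(e_k)}-\frac{\mu_t(\mathcal A_{\mu_t}e_k)}{\mu_t(e_k)}+O(N^{-1})\Bigr)\dd t+\mathrm dM^N_t.
\]
Here $M^N$ is a stochastic integral against the private Brownian motions, whose integrand we set to zero where $|F^N|<c_0$. Thus $\Ee|\Delta_IM^N|^2\le Ch/N$. The drift is $O_\Pp(N^{-\gamma})$ uniformly, by \eqref{eq:sup}. Since $\gamma\le1/2$,
\[
\Av|\Delta_IG|=O_\Pp\bigl(hN^{-\gamma}+\sqrt{h/N}\bigr)=o_\Pp(N^{-\gamma}).
\]

The paths in a $J_1$-compact set are uniformly bounded. For each $\delta>0$, they also have a uniformly bounded number of disjoint increments larger than $\delta$. Their average increment on the blocks therefore tends to zero uniformly. Hence $\Av|\Delta_I\zeta|=o_\Pp(N^{-\gamma})$ and $\Av|\Delta_I\mu(e_k)|=o_\Pp(1)$. Since $|\Delta_Iq|\le C|\Delta_I\zeta|+C\|\zeta\|_\infty|\Delta_I\mu(e_k)|$, we obtain
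\[
\Av\operatorname{dist}\bigl(k\cdot\Delta_I(L^N-L),\Z\bigr)=o_\Pp(N^{-\gamma}).
\]
Let $Q_N$ be the fraction of blocks on which $|k\cdot\Delta_IL^N|>1/4$ or $|k\cdot\Delta_IL|>1/4$. By \eqref{eq:incr}, $\Ee Q_N\le Ch$. On the other blocks, the distance to $\Z$ is the absolute value. Thus
\begin{equation}\label{eq:cosdiff}
\Av\bigl|\cos(\xi\cdot\Delta_IL^N)-\cos(\xi\cdot\Delta_IL)\bigr|\le2Q_N+o_\Pp(N^{-\gamma}/\epsilon).
\end{equation}

\emph{Step 3: comparison.} Since $\underline f\le\bar\lambda_I\le\bar f$,
\[
\bigl|\Av\{e^{-(1+\bar w)\bar\lambda^N_I}-e^{-\bar\lambda_I}\}\bigr|\ge c|\bar w|-C\|\lambda^N-\lambda\|_\infty.
\]
Combine this with \eqref{eq:sup}, \eqref{eq:cos}, \eqref{eq:cosdiff} and Markov's inequality. The number $\bar w$ is deterministic, so a bound that holds with positive probability suffices. We get
\begin{equation}\label{eq:wbound}
|w(N^{-1/\alpha}/\epsilon)|\le C\epsilon^{\alpha/2}+o(N^{-\gamma}/\epsilon),
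\end{equation}
with $C$ independent of the sequence $\epsilon$. The argument also applies along subsequences.

Fix $a>0$ and let $y\downarrow0$ along any sequence. Take $N=\lfloor(ay)^{-(\alpha+2\beta)}\rfloor$ and $\epsilon=N^{-1/\alpha}/y$. Then \eqref{eq:gamma} gives
\[
\epsilon\sim a(ay)^{2\beta/\alpha},\qquad \epsilon^{\alpha/2}\sim a^{\alpha/2+\beta}y^\beta,\qquad N^{-\gamma}/\epsilon\sim a^{\beta-1}y^\beta.
\]
By \eqref{eq:wbound}, $\limsup_{y\downarrow0}y^{-\beta}|w(y)|\le Ca^{\alpha/2+\beta}$. Let $a\downarrow0$. \qed

\subsection{Proof of the criterion and its corollaries}
\begin{lemma}[Monotone remainders]\label{le:monotone}
Let $0<\beta<1$. If $\vartheta$ is eventually monotone and $w(y)=o(y^\beta)$, then $\vartheta(x)=o(x^{-\beta})$.
\end{lemma}

\begin{proof}
The identity $4(1-\cos t)-(1-\cos2t)=2(1-\cos t)^2$ gives
\[
\int(1-\cos\xi\cdot u)^2\,\mathfrak e(\mathrm du)=o(|\xi|^{\alpha+\beta}).
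\]
A fixed ball contributes $O(|\xi|^4)$. Outside a large ball, $\vartheta$ has constant sign and $|\vartheta|$ is monotone. Restricting the integral to $\cS(x)$, with $x=1/|\xi|$, gives $\inf_{[x,2x]}|\vartheta|=o(x^{-\beta})$. Monotonicity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\beta=\alpha^2/4$, so that $\gamma(\beta)=1/2$. Statement (ii) gives convergence in law, hence (i). Theorem~\ref{th:lower} shows that (i) implies (iii).

Assume (iii). By regularity and Lemma~\ref{le:monotone}, \eqref{eq:hyp} holds with $o$. Theorem~\ref{th:upper} gives couplings with $L$ independent of $\omega$ and $\|L^N-L\|_\infty=o_\Pp(N^{-1/2})$. By \eqref{eq:lip} and Sobolev embedding,
\[
E_N=\sqrt N\sup_{t\le T}\|\mu^N_t-\mu^{N,L}_t\|_{H^{-s}}\longrightarrow0\quad\text{in probability.}
\]
By independence and Proposition~\ref{pr:sampling}, the conditional law of $\sqrt N(\mu^{N,L}-\mu)$ given $L$ converges almost surely to $\mathsf G^L$. Its distance from the conditional law of $\sqrt N(\mu^N-\mu)$ is at most $C\Ee[1\wedge E_N\,|\,L]$, which tends to zero in $L^1$. This proves (ii).
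\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:index}]
Put $\beta=\alpha^2/4$. Part (a) follows from Lemma~\ref{le:monotone}. In part (b), Lemma~\ref{le:moments} shows that (iii) is equivalent to $V_1(x)=o(x^{2-\alpha-\beta})$. The exponent $2-\alpha-\beta$ is positive exactly when $\alpha<\alpha_c$, and the condition then follows from $\vartheta(x)=o(x^{-\beta})$. For $\alpha\ge\alpha_c$,
\[
V_1(x)=\int|u|^2\,\mathfrak e(\mathrm du)+O(|D|x^{2-\alpha-\rho}),
\]
so the condition holds if and only if the integral vanishes. For Pareto marks, $D=0$ and the integral equals $-\int_{|u|\le x_0}|u|^2\,\nu(\mathrm du)<0$. For stable marks, $w(y)=O(y^\alpha)$, and the classical expansion of the stable density gives $\vartheta(x)=O(x^{-\alpha})$ \cite{Kol}. Since $\alpha>\beta$, the tail density is regular and (iii) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:scale}]
Theorem~\ref{th:upper}, \eqref{eq:lip} and Proposition~\ref{pr:sampling} give the error $o_\Pp(\varepsilon_N)+O_\Pp(N^{-1/2})$, and $\gamma\le1/2$. An error $o_\Pp(N^{-\gamma})$ would make $N^\gamma(\mu^N-\mu)$ tight, contrary to Theorem~\ref{th:lower}.
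\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:exclusion}]
Let $\check\mu^N$ and $\check L^N$ be the empirical law and the sum of the emitted jumps in the system with exclusion. Compare it with the system in which every particle receives $\check L^N$. Each jump adds at most $C(1\wedge|\Delta\check L^N_t|)/N$ to the mean torus distance between paired particles. Gronwall's inequality gives
\[
\sup_{t\le T}W_1\bigl(\check\mu^N_t,\mu^{N,\check L^N}_t\bigr)\le\frac CN\sum_{t\le T}1\wedge|\Delta\check L^N_t|.
\]
The expectation of the right side is at most $CN^{-1}\int_0^1\min(N,x^{-\alpha})\dd x$. This is $o(N^{-1/2})$ because $\alpha<2$. Hence the rate $\check\mu^N_{t-}(f)$ differs from $\Lambda^N_t(\check L^N)$ by $o_\Pp(N^{-1/2})$, uniformly in time.

By Lemma~\ref{le:girsanov}, the two systems can be realized with the same $\omega$ and with $\check L^N=L^N$ with probability tending to one. Then $\sup_tW_1(\check\mu^N_t,\mu^N_t)=o_\Pp(N^{-1/2})$. Gluing transfers any coupling with the limit from one system to the other. All the listed statements concern scales of order at least $N^{-1/2}$, so they transfer too.
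\end{proof}

\end{document}
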